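\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\al{\alpha}\def\bb{\beta}\def\ep{\epsilon}\def\de{\delta}\def\De{\Delta}
\def\la{\lambda}\def\La{\Lambda}\def\om{\omega}\def\Ga{\Gamma}\def\vf{\varphi}
\def\wh{\widehat}\def\wt{\widetilde}\def\ov{\overline}
\def\MM{{\cal M}}\def\PP{{\bf P}}\def\CC{{\bf C}}\def\mm{{\mathfrak m}}
\def\tr{\mathop{\rm tr}}
\def\Proof{\noindent{\bf Proof }\ }
\def\qed{\hfill$\square$\bigskip}

\begin{document}
\title{Equivalence and singularity of permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_\al$, $\al>0$, be the $\al$-permanental process whose kernel is the
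potential density of an exponentially killed L\'evy process, not necessarily
symmetric, and let $X_0$ be the total local time of this L\'evy process. Suppose
that the small jumps are comparable to those of a stable process with exponent
$1<\bb<2$. We determine when the processes $X_\al$ have the same null sets. If
$\bb>3/2$, or if the small jumps have only one sign, the laws of all the $X_\al$,
$\al\ge0$, are mutually absolutely continuous on the set of strictly positive
paths on a compact interval. Thus an almost sure property of the positive paths
of one of these processes holds for all of them. In the remaining cases the laws
are mutually singular, and $\al$ is an explicit functional of a single path.
\end{abstract}

\section{Introduction}

A nonnegative process $X_\al=\{X_\al(x),x\in R\}$ is said to be
$\al$-permanental with kernel $u$ if
\begin{equation}\label{def}
E\Big(e^{-\sum_{i=1}^n s_iX_\al(x_i)}\Big)
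=\det\big(\de_{i,j}+u(x_i,x_j)s_j\big)^{-\al}
\end{equation}
for all points $x_1,\ldots,x_n$ and all $s_1,\ldots,s_n\ge0$. We call $\al$ the
index of the process. Eisenbaum and Kaspi \cite{EK} showed that $X_\al$ exists for
every $\al>0$ when $u$ is the finite potential density of a transient Markov
process, and they related it to the local times of that process by an isomorphism
theorem. For symmetric $u$ one has $X_{1/2}=G^2/2$, where $G$ is Gaussian with
covariance $u$. This is the basis of the theory in \cite{book}.

For an arbitrary index and kernel, Marcus and Rosen \cite[Theorem 1.1]{MR} proved
the subgaussian estimate
\begin{equation}\label{subg}
\big\|X_\al^{1/2}(x)-X_\al^{1/2}(y)\big\|_{\psi_2}^2
\le C_\al\Big(u(x,x)+u(y,y)-2\big(u(x,y)u(y,x)\big)^{1/2}\Big).
\end{equation}
The moduli of continuity that they obtain do not depend on $\al$. The same is
true of the exact laws of the iterated logarithm in \cite{MRlil}, which are proved
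for half-integer $\al$ and rank one perturbations of symmetric kernels. Exact
moduli for the related local times are in \cite{MRlil,FMR}. In these works each
sample path property requires its own proof. They leave open a basic question. Is
there {\it any} almost sure property that distinguishes one index from another,
or a permanental process from the local time?

For Brownian motion the answer is classical. The processes in question are built
from squared Bessel processes, and by Girsanov's theorem squared Bessel processes
of different dimensions have equivalent laws until they hit zero; see
\cite[Chapter XI]{RY} and \cite{Lupu}. This argument uses the Markov and
semimartingale properties in the space variable, which are not available for the
processes with jumps that we consider.

\medskip
Let $Z$ be a real L\'evy process with no Gaussian part and with L\'evy measure
$\nu$. Fix $1<\bb<2$. We assume that on some interval $(-r_0,r_0)$ the measure
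$\nu$ has a density $\nu(z)$, and that
\begin{equation}\label{hyp}
c|z|^{-1-\bb}\le\nu(z)\le C|z|^{-1-\bb},\qquad -r_0<z<0.
\end{equation}
We also assume that one of two alternatives holds. In the {\it two-sided case}
the bounds in (\ref{hyp}) hold on $(0,r_0)$ as well. In the {\it one-sided case}
$\nu(z)=0$ on $(0,r_0)$. (Reflection covers processes whose small jumps are all
positive.) The drift and the large jumps are arbitrary, and the density need not
be continuous.

Let $\zeta$ be an independent exponential time with mean $1/q$. The process $Z$
killed at $\zeta$ has a continuous, strictly positive potential density
$u(x,y)=u(y-x)$ and jointly continuous local times $L^x_t$; see
\cite[Chapters II and V]{Bertoin}. For $\al>0$ let $X_\al$ be the continuous
version of the $\al$-permanental process with kernel $u$. Set
$X_0(x)=L^x_\zeta$, where $Z$ starts at an arbitrary point $x_0$.

Fix an interval $I=[a,b]$. Let $\PP_\al$ be the law of $X_\al$ on $C(I)$, and let
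$C_+(I)$ be the set of strictly positive functions in $C(I)$. Our main result
answers the question above for all these L\'evy processes.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] In the one-sided case for every $1<\bb<2$, and in the two-sided case
for $3/2<\bb<2$, the restrictions of the measures $\PP_\al$, $\al\ge0$, to
$C_+(I)$ are nonzero and mutually absolutely continuous.
\item[(ii)] In the two-sided case for $1<\bb\le3/2$, the measures $\PP_\al$,
$\al\ge0$, are mutually singular.
\end{itemize}
\end{theorem}

In case (i), therefore, a Borel property that holds almost surely on the positive
paths of one $X_\al$ holds almost surely on the positive paths of every $X_\al$,
including the local time. This applies equally to moduli of continuity,
exceptional points, level sets and local extrema. If $Z$ is symmetric, the
property can be checked on the Gaussian square $X_{1/2}$. In general there is no
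Gaussian square in the family, and our proof uses no Gaussian reference measure.

\begin{example}{\rm Let $Z$ be a stable process with exponent $\bb$. The
corresponding permanental processes are those of \cite[Example 1.2]{MR}. When
$\bb>3/2$ their laws are equivalent on $C_+(I)$, whatever the skewness. When
$\bb\le3/2$ they are equivalent on $C_+(I)$ for the two extreme values of the
skewness, and are singular for all its other values. The same is true of tempered
stable processes.}
\end{example}

The isomorphism theorems give information about $L+X_\al$, where $L$ is a local
time and $X_\al$ is independent of $L$. The difficulty in applying them is to
remove the second summand. Theorem \ref{main} (i) rests on the following result,
which says that removing it does not change the null sets.

\begin{theorem}\label{absorb}
Assume that $Z$ is as in Theorem \ref{main} (i). For $x,y\in R$, let $L$ be the
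total local time of the killed process started at $x$, conditioned to hit $y$,
and stopped at its last visit to $y$. Let $X_\al$, $\al>0$, be independent of
$L$. Conditionally on $\{L\in C_+(I)\}$, the processes $L$ and $L+X_\al$ have
equivalent laws on $C(I)$.
\end{theorem}

In the singular case we can compute the index from the path. Set
\begin{equation}\label{w}
w(x)=u(0)-u(x).
\end{equation}
Let $I'$ be the left half of $I$. For $f\in C(I)$ and $h=2^{-n}|I'|$ define
\begin{equation}\label{Sn}
S_n(f)=\int_{I'}\frac{(w(h)+w(-h))(f(x)+f(x+h))-(f(x+h)-f(x))^2}
{2|I'|\,w(h)\,w(-h)}\,dx .
\end{equation}

\begin{theorem}\label{index}
In the two-sided case with $\bb\le3/2$, for every $\al>0$,
\begin{equation}\label{est}
\lim_{k\to\infty}\frac1{k^2}\sum_{n=1}^{k^2}S_n(X_\al)=\al\qquad a.s.
\end{equation}
For $\al=0$ this holds almost surely on $\{X_0\in C_+(I)\}$.
\end{theorem}

As for Bessel processes, the restriction to positive paths in Theorem \ref{main}
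(i) cannot be omitted. We show in the Appendix that $X_\al$ has zeros with
positive probability when $0<\al<1/(\bb-1)$, and has none when $\al>1/(\bb-1)$.
For large indices this gives an analogue of the Feldman--H\'ajek dichotomy for
Gaussian measures, with a criterion in terms of the kernel.

\begin{corollary}\label{FH}
Let $\al\ne\al'$ both exceed $1/(\bb-1)$. Then $\PP_\al$ and $\PP_{\al'}$ are
equivalent if
\begin{equation}\label{crit}
\lim_{h\downarrow0}\frac{(u(0)-u(h))(u(0)-u(-h))}{h}=0,
\end{equation}
and are singular otherwise.
\end{corollary}

\begin{remark}{\rm The criterion (\ref{crit}) is asserted only under our standing
assumptions. We do not treat L\'evy densities that have different exponents on
the two sides of the origin.}
\end{remark}

The proof of Theorem \ref{absorb} begins by showing that a positive local time
contains, as an independent summand, the local times of many short pieces of path
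at every small scale and location. This summand hides the addition of one more
piece. It is found with the splitting technique of Nummelin \cite{Num}. We then
use the representation of $X_\al$ as the local time of a loop soup
\cite{LeJan,FR}. There are too many small loops to hide them one at a time, so
cancellations are needed. When $\bb>3/2$ they come from an exact formula for the
Laplace exponent of the soup that is quadratic in the pieces. We derive it from a
flow in the size of the jumps, in the spirit of Polchinski's equation \cite{Pol}.

In the one-sided case we use the fact that the determinant in (\ref{def}) is
given by a first passage transform, a version of which is due to Li and Zhou
\cite{LZ}. It yields cancellations of every order. Ray--Knight theorems for
one-sided processes are obtained in \cite{Xu,CR}; we do not use them. For
symmetric stable processes the value $\bb=3/2$ corresponds to the Hurst exponent
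$1/4$, at which weighted quadratic variations of fractional Brownian motion are
known to change their behavior \cite{Nourdin}. The statistic (\ref{Sn}) exploits
an effect of the same kind.

\medskip
Section \ref{sec2} contains notation and facts about loop soups. The independent
summand is constructed and studied in Section \ref{sec3}. Theorem \ref{absorb} is
proved in Section \ref{sec4} for $\bb>3/2$ and in Section \ref{sec5} for the
one-sided case. Theorem \ref{main} (i) is proved in Section \ref{sec6}, and
Theorems \ref{index} and \ref{main} (ii) in Section \ref{sec7}. The zeros of
$X_\al$ and Corollary \ref{FH} are dealt with in Section \ref{sec8}.

\section{Path measures and loop soups}\label{sec2}

We write $c$ and $C$ for positive constants that do not depend on the scale
parameters, and $\sim$ for equivalence of measures.

Let $\MM$ be the Banach algebra of finite signed measures on the cone of
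nonnegative functions in $L^1(I)$, with the total variation norm. The product in
$\MM$ is convolution, {\it which we write as juxtaposition}. The unit $1$ is the
point mass at the zero function. An element $\chi\in\MM$ is determined by its
Laplace transform
\[
\wh\chi(V)=\int e^{-\int_IV(x)f(x)\,dx}\,\chi(df),
\]
where $V\ge0$ is bounded and vanishes off $I$. Since $C(I)$ is a Borel subset of
$L^1(I)$ with the same Borel sets, we may regard $\PP_\al$ as an element of
$\MM$. We often use two elementary facts. For positive measures,
$\chi\ll\chi'$ implies $\chi\rho\ll\chi'\rho$. A norm limit of measures that are
absolutely continuous with respect to $\chi'$ has the same property.

For a path $\om$ let $|\om|$ be its duration and $\ell=\{\ell^x(\om)\}$ its total
local time. Define measures on paths by
\begin{equation}
Q(x,y)(F)=E^x\int_0^\zeta F(Z|_{[0,t]})\,dL^y_t,\qquad
\mu=\int |\om|^{-1}\cdot Q(x,x)\,dx .
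\end{equation}
A dot means that a measure is weighted by a function. The mass of $Q(x,y)$ is
$u(x,y)$, and $\mu$ is the loop measure. In products and in statements about
absolute continuity, a measure on paths stands for its image under
$\om\mapsto\ell|_I$. By the Markov property and \cite[Lemma 2.2]{FR},
\begin{equation}\label{markov}
Q(x,y)Q(y,z)=\ell^y\cdot Q(x,z),\qquad Q(x,x)=\ell^x\cdot\mu .
\end{equation}
By \cite[Theorems 3.1 and 4.1]{FR}, for $\al>0$ the process $X_\al$ is the sum of
the local times of a Poisson process of loops with intensity $\al\mu$, and
\begin{equation}\label{iso}
Q(x,x)\PP_\al=\al^{-1}X_\al(x)\cdot\PP_\al,\qquad x\in I.
\end{equation}

For kernels with values in $R$ or $\MM$ we write
$AB(x,y)=\int A(x,z)B(z,y)\,dz$ and $\tr A=\int A(x,x)\,dx$. A L\'evy density or
potential density $f$ is identified with the kernel $f(y-x)$. For a test function
$\vf$ we write $(A\vf)(x)=\int A(x,y)\vf(y)\,dy$ and
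$(\vf A)(y)=\int\vf(x)A(x,y)\,dx$.

Let $n\le\nu$ be a finite measure, and mark each jump of size $z$ independently
with probability $(dn/d\nu)(z)$. Then
\begin{equation}\label{root}
\iint Q(x+z,x)\,n(dz)\,dx=(\mbox{number of marked jumps})\cdot\mu .
\end{equation}
To see this, use the compensation formula to split a loop at a marked jump, and
join the two parts in the opposite order. Integration over the old root produces
a factor $|\om|$, which cancels the factor $|\om|^{-1}$ in $\mu$.

\medskip
Give each jump of size $z$ an independent {\it label}, uniform on $[|z|,2|z|]$.
Fix a small $r_1<r_0$. All scales $r,s,t$ below lie in $(0,r_1]$. Jumps with
label in $ds$ have density $n_s(z)\,ds$, where
\begin{equation}
n_s(z)=\nu(z)|z|^{-1}1_{\{s/2\le|z|\le s\}}\le Cs^{-2-\bb}.
\end{equation}
Set $N_{s,r}=\int_s^rn_t\,dt$ for $s\le r$, and $N_{s,r}=0$ for $s>r$. Then
\begin{equation}\label{N}
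N_{s,r}(z)\le C(s+|z|)^{-1-\bb}.
\end{equation}
Let $Q_s$ and $\mu_s$ be the restrictions of $Q$ and $\mu$ to paths with no label
larger than $s$. They are the path and loop measures of a killed L\'evy process
$Z^s$. It is obtained by deleting the jumps with larger labels, and its killing
rate $\la_s$ is $q$ plus the rate of these jumps. Thus
$cs^{-\bb}\le\la_s\le Cs^{-\bb}$. Let $u_s$ be the potential density of $Z^s$,
and set
\[
\De_s(x,y)=Q_s(x,y)-u_s(x,y)1\in\MM .
\]
Splitting a path or a loop at the jump with the largest label gives
\begin{equation}\label{flow}
Q_r=\int_0^rQ_sn_sQ_s\,ds,\qquad \mu_r=\int_0^r\tr(n_sQ_s)\,ds .
\end{equation}
Splitting a path at the first, or the last, jump with label larger than $s$ gives
\begin{equation}\label{resolv}
Q_r=Q_s+Q_sN_{s,r}Q_r=Q_s+Q_rN_{s,r}Q_s,\qquad s\le r .
\end{equation}

\begin{lemma}\label{green}
We have $u_s(0)\ge cs^{\bb-1}$ and
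\begin{equation}\label{ubounds}
u_s(x)\le Cs^{\bb-1}e^{-c|x|/s},\qquad |u_s(x)-u_s(y)|\le C|x-y|^{\bb-1}.
\end{equation}
The probability that $Z^s$ moves a distance $x$ from its starting point before it
is killed is at most $2e^{-cx/s}$.
\end{lemma}

\Proof The characteristic exponent of $Z^s$, before killing, is
\[
\psi_s(\xi)=-ib_s\xi+\int(1-e^{i\xi z}+i\xi z)\,\nu_s(dz).
\]
Here $|b_s|\le Cs^{1-\bb}$, and $\nu_s\le\nu$ is carried by $[-s,s]$ and equals
$\nu$ on $[-s/2,s/2]$. If $c$ is small and $|\theta|\le c/s$, then
$|\psi_s(i\theta)|\le\la_s/2$. Consequently
\[
{\rm Re}\,(\la_s+\psi_s(\xi+i\theta))\ge\la_s/2+e^{-c}\int(1-\cos\xi z)\,\nu_s(dz)
\ge c'(s^{-\bb}+|\xi|^\bb).
\]
Fourier inversion gives (\ref{ubounds}). The lower bound for $u_s(0)$ follows
from (\ref{ubounds}), because $u_s\le u_s(0)$ and $\int u_s=1/\la_s$. For the
last statement apply optional stopping to
$\exp(-\theta Z^s_t+t\psi_s(i\theta))$ with $\theta=\pm c/s$.\qed

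In the same way the exponent $\psi$ of $Z$ satisfies
\begin{equation}\label{psi}
c(1+|\xi|)^\bb\le q+{\rm Re}\,\psi(\xi)\le|q+\psi(\xi)|\le C(1+|\xi|)^\bb .
\end{equation}
Hence $u$ is H\"older continuous of order $\bb-1$, and for $x$ in a bounded set
\begin{equation}\label{wsum}
w(x)+w(-x)=\frac1\pi\int(1-\cos\xi x)\,{\rm Re}\,\frac1{q+\psi(\xi)}\,d\xi
\ge c|x|^{\bb-1}.
\end{equation}

The measure $\mu-\mu_r$ gives finite mass to the loops that meet $I$. This
follows from (\ref{root}), since the $Q(x,y)$ measure of the paths that meet $I$
is at most $Cu(x,a)$, which is integrable in $x$. Therefore
\begin{equation}\label{split}
\PP_\al=\CC_{\al,r}\PP_{\al,r},\qquad \wh\PP_{\al,r}=e^{\al E_r},\qquad
E_r=\int_0^r\tr(n_s\wh\De_s)\,ds .
\end{equation}
Here $\CC_{\al,r}$ is the compound Poisson law that comes from $\mu-\mu_r$, and
$\PP_{\al,r}$ is the permanental law with kernel $u_r$. Since $\CC_{\al,r}$ has
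an atom at zero, $\PP_{\al,r}\ll\PP_\al$. By (\ref{subg}) and (\ref{ubounds}) the
laws $\PP_{\al,r}$ are tight in $C(I)$, and their means tend to zero with $r$. So
the contribution of $\mu_r$ to $X_\al$ decreases to zero uniformly on $I$, almost
surely.

Let $\mm_{x,y}$ be the restriction of $Q(x,y)$ to $C_+(I)$. Theorem \ref{absorb}
is the statement that $\mm_{x,y}\PP_\al\sim\mm_{x,y}$. Define
\[
\MM_0=\{\chi\in\MM:\ |\chi|\,\mm_{x,y}\ll\mm_{x,y}\ \mbox{for all }x,y\}.
\]
This is a closed subalgebra of $\MM$ that contains $1$.

\begin{lemma}\label{merge}
Every finite measure $\chi\ll\mu$ belongs to $\MM_0$, and hence so does
$\CC_{\al,r}$. Moreover $\mm_{a,a}\ne0$, and for $\al>0$
\begin{equation}\label{Pm}
\PP_\al|_{C_+(I)}\sim\mm_{a,a}\PP_\al .
\end{equation}
\end{lemma}

\Proof Say that two paths overlap if $\int_I\ell_1^z\ell_2^z\,dz>0$. Weight
$Q(x,y)\otimes\mu$ by this integral and add the two local times. By
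(\ref{markov}) the result is
\[
\int_IQ(x,z)Q(z,z)Q(z,y)\,dz\ll Q(x,y).
\]
A path with local time in $C_+(I)$ overlaps every loop with $\ell|_I\ne0$. This
proves the first statement.

For each $z\in I$, the paths with positive local time on some fixed neighborhood
of $z$ have positive $Q(a,a)$ measure. Finitely many such neighborhoods cover
$I$, and $Q(a,a)^j\ll Q(a,a)$ for all $j$. Thus $\mm_{a,a}\ne0$.

The first computation also shows that, under $\mu\otimes\mu$, the sum of the
local times of two overlapping loops is absolutely continuous with respect to
$\mu$. Suppose that finitely many loops, each with $\ell|_I\ne0$, have total
local time in $C_+(I)$. Since $I$ is connected, they can be ordered so that each
one after the first overlaps an earlier one. By induction,
\[
\CC_{\al,r}|_{C_+(I)}\ll\mu|_{C_+(I)}\sim\mm_{a,a}.
\]
By the uniform convergence noted above, $\PP_\al|_{C_+(I)}$ is the norm limit of
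$(\CC_{\al,r}|_{C_+(I)})\PP_{\al,r}$. This gives $\ll$ in (\ref{Pm}). The
opposite relation follows from (\ref{iso}).\qed

\section{Short pieces of paths in a positive local time}\label{sec3}

Fix $\ep>0$ with $8\ep<\bb-1$. If $\bb>3/2$ we also require that
$8\ep<\bb-3/2$. Set $\de=(\bb-1)/2-4\ep>0$.

A {\it cell} is a half-open dyadic interval $B$, of length $h=2^{-j}\le1$, whose
distance from $I$ is at most $h$. Let $B^*$ be the concentric interval of length
$3h$, and define
\begin{equation}\label{theta}
\theta_B=\frac1{2h^{1+\bb}}\int_B\int_{B^*}e^{-|\om|/h^\bb}\cdot Q(x,y)\,dy\,dx,
\qquad \pi_B=(1-\|\theta_B\|)1+\theta_B .
\end{equation}
Since $\|\theta_B\|\le1/2$, $\pi_B$ is a probability measure. Let
$K_h=\lceil h^{1-\bb+2\ep}\rceil$ and
\begin{equation}
\Pi_k=\prod_{h\le2^{-k}}\ \prod_{|B|=h}\pi_B^{K_h}.
\end{equation}
This is a probability measure in $\MM$, because the expected total duration of
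the paths involved is at most $C\sum_hh^{2\ep}$. The index $k$ is always assumed
to be large.

The following lemma identifies the independent summand described in the
Introduction.

\begin{lemma}\label{reservoir}
For all $x,y$ there are positive measures $\chi_k\in\MM$ such that
$\eta_k:=\Pi_k\chi_k\ll\mm_{x,y}$, and $\eta_k$ converges in norm to a measure
equivalent to $\mm_{x,y}$.
\end{lemma}

\Proof We begin with a minorization. Let $h$ be small, and put
$m=e^{-|\om|/h^\bb}\cdot Q$. Mark jumps with the density
$n=ch^{-1-\bb}1_{[-10h,-h]}\le\nu$, and let $m^0$ be the part of $m$ with no
marked jump. Splitting at the first and last marked jumps gives
$m\ge m^0(n+nmn)m^0$. For simplicity of notation let $B=[0,h)$. For
$z\in[2h,5h]$ and $z'\in[-3h,-2h]$ we have
\[
(n+nmn)(z,z')\ge ch^{-1-\bb}(1+\theta_B)\ge ch^{-1-\bb}\pi_B .
\]
With probability at least $1/2$, the process $Z$ stays within $h$ of its starting
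point, and has no marked jump, for a time $ch^\bb$. It follows that there are
positive measures $m'(v,v')$ such that
\begin{equation}\label{minor}
m(v,v')\ge\pi_B\,m'(v,v'),\qquad h^{-\bb}\int\|m'(v,v')\|\,dv'\ge c,
\qquad v\in B+3h .
\end{equation}

Start $Z$ at $x$ and kill it at $\zeta$. Let $\sigma$ be an independent
subordinator with unit drift and the following jumps. For each dyadic
$h\le2^{-k}$, jumps of type $h$ occur at rate $h^{-\bb+\ep}$, and their sizes are
exponential with mean $h^\bb$. The part of $Z$ over the interval of a jump of
$\sigma$ is called a {\it block}. Let $\wt Z=Z\circ\sigma$, and let $\wt L$ be its
total local time. Then $L_\zeta$ is the sum of $\wt L$ and the local times of the
blocks.

We claim that $\wt L\to L_\zeta$ locally uniformly, in probability, as
$k\to\infty$. Let $\phi$ be the Laplace exponent of $\sigma$. The killed L\'evy
process $\wt Z$ has exponent $\phi(q+\psi)$, whose real part is at least
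$q+{\rm Re}\,\psi$. Its potential density is therefore bounded and H\"older
continuous of order $\bb-1$, uniformly in $k$. Kac's moment formula gives
\[
E(\wt L^v-\wt L^{v'})^{2j}\le C_j|v-v'|^{j(\bb-1)}.
\]
(If $U$ is the potential matrix on $\{v,v'\}$ and $D={\rm diag}(1,-1)$, the
formula involves $(UD)^{2j-1}(1,1)^T$, and $(UD)^2$ is $\det U$ times the
identity.) So the laws of $\wt L$ are tight in $C(R)$. Also $\wt L\le L_\zeta$,
and $E\int(L^v_\zeta-\wt L^v)\,dv=1/q-1/\phi(q)\to0$. This proves the claim.

Condition on $\wt Z$ and on the times and types of the jumps of $\sigma$. The
blocks are then independent, and a completed block of type $h$ from $v$ to $v'$
has law $m(v,v')/\|m(v,v')\|$. If $v\in B+3h$, call the block a success for $B$
with probability $\|m'(v,v')\|/\|m(v,v')\|$. By (\ref{minor}) we can enlarge the
probability space so that the local time of each success is a sum of two
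conditionally independent terms, the first of which has law $\pi_B$.

Let $\Omega_k$ be the event that $\wt L\in C_+(I)$ and that every cell of length
$h\le2^{-k}$ has at least $K_h$ successes. The successes for $B$ form a counting
process with intensity at least $ch^{-\bb+\ep}1_{B+3h}(\wt Z_{t-})$. Suppose that
$\wt L\ge2^{-k\ep/2}$ within distance $5\cdot2^{-k}$ of $I$. Then the compensator
of this counting process reaches $ch^{1-\bb+3\ep/2}$, which is much larger than
$K_h$. The probability that this supposition holds and $\Omega_k$ fails is thus
at most
\[
C\sum_{h\le2^{-k}}h^{-1}\exp(-ch^{1-\bb+3\ep/2}).
\]
Together with the claim, this shows that
$P(\{L_\zeta\in C_+(I)\}\setminus\Omega_k)\to0$.

On $\Omega_k$, add up the first terms of the first $K_h$ successes of all the
cells. Given $\Omega_k$, this sum has law $\Pi_k$, and it is independent of the
pair formed by the rest of $L_\zeta$ and $Z_{\zeta-}$. Write $[f]$ for the point
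mass at $f|_I$. Then
\[
\eta_k=E^x\big([L_\zeta]\,Q(Z_{\zeta-},y)\,;\ \Omega_k\big)
\]
has the form $\Pi_k\chi_k$. It is dominated by $q\int\mm_{x,z}Q(z,y)\,dz$ and
converges to this measure in norm. The last measure is $qQ(x,y)$ weighted by the
length of the set of times at which the local time is already in $C_+(I)$. By
joint continuity this length is positive exactly when $\ell\in C_+(I)$.\qed

We can now reduce Theorem \ref{absorb} to an estimate for $\Pi_k$.

\begin{lemma}\label{criterion}
Suppose that there are $A_r,A'_r\in\MM_0$ such that, for every $k$,
\begin{equation}\label{goal}
\|\Pi_k(\PP_{\al,r}-A_r)\|+\|\Pi_k(A'_r\PP_{\al,r}-1)\|\to0
\end{equation}
as $r\to0$ along a sequence. Then $\mm_{x,y}\PP_\al\sim\mm_{x,y}$ for all $x,y$.
\end{lemma}

\Proof By (\ref{split}), $\eta_k\PP_\al$ is the norm limit of
$\eta_k\CC_{\al,r}A_r\ll\mm_{x,y}$. Similarly, $\eta_k$ is the norm limit of
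$\eta_kA'_r\PP_{\al,r}\ll\mm_{x,y}\PP_\al$. Let $k\to\infty$.\qed

Next we estimate the effect of adding one or two pieces to the summand. Let
$M=M_h=\lceil h^{1-\bb+4\ep}\rceil$, which is much smaller than $K_h$. For a set
of cells of the same length $h$ put
\[
\Ga=\prod_B\pi_B^{M},\qquad \La=M\sum_B\theta_B,
\]
where $\La$ is regarded as a measure on paths. Let $D(\om)=[\ell(\om)]-1$.

\begin{lemma}\label{L2}
For $f\in L^2(\La)$ and $g\in L^2(\La\otimes\La)$,
\begin{equation}
\Big\|\Ga\int fD\,d\La\Big\|\le C\|f\|_2,\qquad
\Big\|\Ga^2\iint g(\om,\om')D(\om)D(\om')\,\La(d\om)\La(d\om')\Big\|\le C\|g\|_2 .
\end{equation}
\end{lemma}

\Proof Let $p=\|\theta_B\|$. A trial produces a path according to $\theta_B$, and
produces nothing with probability $1-p$. Let $P_B$ and $P_B^+$ be the laws of the
unordered collections of paths produced by $M$ and $M+1$ independent trials. On
collections of $j\le3M/4$ paths,
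\[
\frac{dP_B^+}{dP_B}=\frac{(M+1)(1-p)}{M+1-j}\le4 .
\]
The event $O_B=\{j>3M/4\}$ satisfies $P_B^+(O_B)\le Ce^{-cM}$. Therefore
$\sum_BP_B^+(O_B)\le C$.

Give $f$ the value $-\theta_B(f)/(1-p)$ on an empty trial, and let $F_B$ be
$M/(M+1)$ times the sum of $f$ over $M+1$ trials. Then $P_B^+(F_B)=0$ and
$P_B^+(F_B^2)\le2M\theta_B(f^2)$. By the symmetry of the trials,
$\pi_B^M\,M\int fD\,d\theta_B$ is the image of $F_B\cdot P_B^+$ under summation
of the local times.

Form the disjoint union of the following measure spaces: the product of all the
$P_B$, and, for each $B$, the same product with $P_B$ replaced by
$1_{O_B}\cdot P_B^+$. Call the resulting measure $P$. Its mass is at most $C$.
Define $Wf$ to be
\[
\sum_BF_B1_{O_B^c}\frac{dP_B^+}{dP_B}
\]
on the first space, and $F_B$ on the space belonging to $B$. Then
$\Ga\int fD\,d\La$ is the image of $Wf\cdot P$. On the first space the summands
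are independent. Their second moments are at most $4P_B^+(F_B^2)$, and their
means are at most $(P_B^+(F_B^2)P_B^+(O_B))^{1/2}$ in absolute value. So $W$ is a
linear map from $L^2(\La)$ to $L^2(P)$ of norm at most $C$. This proves the first
inequality.

The measure in the second inequality is the image of
$(W\otimes W)g\cdot(P\otimes P)$. This is clear for finite sums of products, and
follows in general by $L^2$ approximation, since $\La$ is finite. The norm of
$W\otimes W$ is at most $C^2$.\qed

For a scale $s$, let $h(s)$ be the dyadic number in $[s^{1-\ep},2s^{1-\ep})$. We
take $r_1$ so small that $h(r_1)\le1$. With $h=h(s)$, a path is called
{\it short} if it lasts at most $h^\bb$ and stays within $h$ of its starting
point. A short path that meets $I$ starts in a cell of length $h$. On the short
paths that start in the cells defining $\La$, (\ref{theta}) gives
\begin{equation}\label{dom}
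\iint Q_s(x,y)\,dx\,dy\le Ch^{2\bb-4\ep}\La\le Cs^{2\bb-8\ep}\La .
\end{equation}

The other paths do not matter in the estimates below. If $\om$ does not meet $I$,
then $D(\om)=0$. By Lemma \ref{green}, a path of $Z^s$ fails to be short with
probability at most $C\exp(-cs^{-\ep})$, and its largest displacement $d$ has
exponential tails on the scale $s$. Its translates meet $I$ only for a set of
starting points of length at most $|I|+2d$. All the weights that we use are
bounded by powers of $1/s$ and $1+d$. By the Cauchy--Schwarz inequality, paths
that are not short therefore contribute $O(s^j)$ to the norm, for every $j$. We
call such contributions {\it negligible}.

For an interval $J$, let $\Ga_{J,r}$ be the product of $\pi_B^{M_h}$ over all
$h\le h(r)$ and all cells $B$ of length $h$ within distance $h$ of $J$. A
probability measure is said to {\it divide} $\Pi_k$ if $\Pi_k$ is its product
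with another probability measure. For fixed $k$ and all small $r$, the measure
$\Ga_{J,r}^2$ divides $\Pi_k$ for every $J$.

Lemma \ref{L2} applies to pieces whose endpoints have densities. In Sections
\ref{sec5} and \ref{sec6} we also need pieces with fixed endpoints.

\begin{lemma}\label{ends}
Let $x,y\in J$, $t\le r$ and $|\vf|\le1$. Then
\begin{equation}\label{oneend}
\|\Ga_{J,r}\,(\De_t\vf)(x)\|+\|\Ga_{J,r}\,(\vf\De_t)(y)\|\le Ct^{\bb+\de}
\end{equation}
and
\begin{equation}\label{twoends}
\|\Ga_{J,r}\,\De_t(x,y)\|\le Ct^{\bb-1+\de}.
\end{equation}
\end{lemma}

\Proof Let $s\le r$, and suppose that
\[
|g(z,z')|\le(1+|z-z'|/s)^3\,e^{-c(|z-x|\wedge|z'-x|)/s}.
\]
In the integral $\iint g\De_s$, paths that start further than $h(s)$ from $x$ are
also negligible. Hence Lemma \ref{L2}, (\ref{dom}) and (\ref{ubounds}) give
\begin{equation}\label{smear}
\Big\|\Ga_{J,r}\iint g(z,z')\De_s(z,z')\,dz\,dz'\Big\|
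\le C\big(s^{2\bb-8\ep}s^{1+\bb}\big)^{1/2}=Cs^{1+\bb+\de}.
\end{equation}

Set $Y_s=\De_s+\De_sN_{s,t}Q_t$. By (\ref{resolv}),
$Y_s=Q_t-u_s-u_sN_{s,t}Q_t$, so (\ref{flow}) shows that
$dY_s/ds=u_sn_sY_s$. Also $Y_t=\De_t$. The inequality $1-e^{-v}\le v$ gives
\begin{equation}\label{uVu}
0\le-\wh\De_s(z,z')\le\int u_s(z,v)V(v)u_s(v,z')\,dv .
\end{equation}
Thus $|\wh Y_s\vf|\le\|V\|_\infty\la_s^{-2}(1+\la_s/\la_t)\to0$ as $s\to0$.
Consequently, as an identity between Laplace transforms,
\begin{equation}\label{record}
\De_t\vf=\int_0^t\big(u_sn_s\De_s\vf+u_sn_s\De_sN_{s,t}Q_t\vf\big)\,ds .
\end{equation}

We have $u_sn_s(x,z)\le Cs^{-2}e^{-c|z-x|/s}$. By (\ref{smear}), the first term
of the integrand, evaluated at $x$ and multiplied by $\Ga_{J,r}$, has norm at
most $Cs^{\bb-1+\de}$. For the second term, (\ref{N}) implies that
\[
N_{s,t}(z',v)\le C(s+|v-x|)^{-1-\bb}(1+|z'-x|/s)^3 .
\]
Apply (\ref{smear}) for each $v$, use $\|(Q_t\vf)(v)\|\le Ct^\bb$, and integrate
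in $v$. This gives the bound $Ct^\bb s^{\de-1}$. After multiplication by
$\Ga_{J,r}$ the integral in (\ref{record}) therefore converges in norm, and we
obtain the first half of (\ref{oneend}). The second half is obtained by reversing
the order of all the kernels.

Finally, (\ref{flow}) gives $\De_t=\int_0^t(\De_sn_sQ_s+u_sn_s\De_s)\,ds$. By
(\ref{oneend}), the integrand at $(x,y)$, multiplied by $\Ga_{J,r}$, has norm at
most $Cs^{\bb+\de}\|n_s\|_\infty/\la_s\le Cs^{\bb-2+\de}$. This proves
(\ref{twoends}).\qed

\section{Absorption of the loop soup by the local time, I}\label{sec4}

The formula for $E_r$ in (\ref{split}) is linear in $\wh\De_s$, and applying
Lemma \ref{L2} to it leads to a divergent integral. We replace it by a formula
that is quadratic in $\wh\De_s$. For fixed $r$ and $0<s\le r_1$, define the
translation invariant kernel
\begin{equation}
T_s=N_{s,r}+N_{s,r}u_rN_{s,r}-u_r(0)\la_s^2 ,
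\end{equation}
where the last term is a constant kernel.

\begin{lemma}\label{quad}
We have
\begin{equation}\label{Tbound}
|T_s(z)|\le C\,(1\wedge r/s)^{\bb-1}\,s^{-1-\bb}\,(1+|z|/s)
\end{equation}
and
\begin{equation}\label{identity}
E_r=\int_0^{r_1}\tr\big(T_s\wh\De_sn_s\wh\De_s\big)\,ds
-\tr\big(T_{r_1}\wh\De_{r_1}\big).
\end{equation}
\end{lemma}

\Proof For $s\ge r$, (\ref{Tbound}) follows from $u_r(0)\le Cr^{\bb-1}$. Let
$s<r$ and $N=N_{s,r}$, so that $\int N=\la_s-\la_r$. By (\ref{N}) and the
H\"older bound in (\ref{ubounds}),
\begin{align*}
|Nu_rN(z)-u_r(0)(\la_s-\la_r)^2|
&\le C\iint N(v)N(v')(|z|+|v|+|v'|)^{\bb-1}\,dv\,dv'\\
&\le Cs^{-2\bb}(|z|+s)^{\bb-1}.
\end{align*}
Both $N(z)$ and $u_r(0)(\la_s^2-(\la_s-\la_r)^2)\le2u_r(0)\la_r\la_s$ are at most
$Cs^{-1-\bb}$. This proves (\ref{Tbound}).

Translation invariant scalar kernels commute, and (\ref{resolv}) gives
$u_s(N+Nu_rN)=u_rN$. Also $\int u_s=1/\la_s$ and $d\la_s/ds=-\int n_s$. It
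follows that
\[
\frac{dT_s}{ds}=-1_{\{s<r\}}n_s-2n_su_sT_s .
\]
By (\ref{flow}),
\[
\frac{d\wh\De_s}{ds}=u_sn_s\wh\De_s+\wh\De_sn_su_s+\wh\De_sn_s\wh\De_s .
\]
When we differentiate the trace of the product, the terms that contain $u_s$
cancel, and
\begin{equation}\label{deriv}
\frac d{ds}\tr(T_s\wh\De_s)=-1_{\{s<r\}}\tr(n_s\wh\De_s)
+\tr(T_s\wh\De_sn_s\wh\De_s).
\end{equation}
All the integrals converge absolutely, by (\ref{ubounds}), (\ref{uVu}) and
(\ref{Tbound}). The same bounds give
$|\tr(T_s\wh\De_s)|\le Cs^{\bb-1}\int V$, which tends to zero with $s$.
Integrating (\ref{deriv}) we get (\ref{identity}).\qed

\noindent{\bf Proof of Theorem \ref{absorb} when $\bb>3/2$ }\ Fix $k$. The
measure $\tr(T_s\De_sn_s\De_s)$ is the integral of
\[
T_s(y',x)\,n_s(y,x')\,D(\om)D(\om')
\]
with respect to $Q_s(x,y)(d\om)\,Q_s(x',y')(d\om')\,dx\,dy\,dx'\,dy'$. Write
$\kappa=(1\wedge r/s)^{\bb-1}$. Since $\int n_s^2\le Cs^{-3-2\bb}$, the estimates
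(\ref{ubounds}) and (\ref{Tbound}) give
\[
\int T_s^2(y',x)\,n_s^2(y,x')\,u_s(x,y)\,u_s(x',y')\,dx\,dy\,dx'\,dy'
\le C\kappa^2s^{-5-2\bb},
\]
where $x$ is restricted to lie within distance $1$ of $I$. Use the second
inequality of Lemma \ref{L2} with all the cells of length $h(s)$, and use
(\ref{dom}) for each of the two paths. For all small $s$ we obtain
\begin{equation}\label{second}
\|\Pi_k\tr(T_s\De_sn_s\De_s)\|\le C\kappa\,s^{\bb-5/2-8\ep}.
\end{equation}
For $s$ bounded away from zero the norm is trivially at most $C\kappa$. So
(\ref{second}) holds for all $s\le r_1$, with a constant that depends on $k$.
Likewise $\|\tr(T_{r_1}\De_{r_1})\|\le Cr^{\bb-1}$.

The exponent of $s$ in (\ref{second}) is larger than $-1$. By (\ref{identity})
and dominated convergence, there are $\rho_r\in\MM$ with
$\wh\rho_r=E_r\wh\Pi_k$ and $\|\rho_r\|\to0$ as $r\to0$. Comparing Laplace
transforms, we see that
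\[
\Pi_k(\PP_{\al,r}-1)=\int_0^\al\rho_r\PP_{\al',r}\,d\al' .
\]
Hence (\ref{goal}) holds with $A_r=A'_r=1$, and Lemma \ref{criterion} completes
the proof.\qed

\section{Absorption of the loop soup by the local time, II}\label{sec5}

Throughout this section we are in the one-sided case, and $1<\bb<2$ is arbitrary.
Then $Z^s$ has no positive jumps. For $x<y$ let $H_s(x,y)$ be the defective law
of the path of $Z^s$ from $x$ until it first hits $y$. By the strong Markov
property,
\begin{equation}\label{H}
Q_s(x,y)=H_s(x,y)Q_s(y,y),\qquad H_s(x,z)=H_s(x,y)H_s(y,z),\qquad x<y<z .
\end{equation}
We put a bar over a positive measure to denote its normalization to mass one.

\begin{lemma}\label{passage}
If $x<y$, then $Q_r(x,y)$ and $H_r(x,y)$ belong to $\MM_0$.
\end{lemma}

\Proof A path from $x$ to $y$ has positive local time at each intermediate point
$z$, almost surely. So (\ref{markov}) gives
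\begin{equation}\label{chain}
Q_r(x,y)\sim Q_r(x,z)Q_r(z,y),\qquad x<z<y .
\end{equation}
In view of this and (\ref{H}), we may assume that $y-x<r_0$.

With $N=N_{s,r}$, (\ref{resolv}) gives $Q_r=Q_s+Q_sNQ_s+Q_sNQ_rNQ_s$. The first
two terms have norm at most $u_s(0)$, which tends to zero with $s$. The function
$u_sN$ has integral at most $1$ and is bounded by
$Cs^\bb(s+|z|)^{-1-\bb}$. Therefore its integral over $|z|>s^{1-\de/2}$ tends to
zero. By (\ref{oneend}), $\|\Pi_k\,\De_sN(x,z)\|\le Cs^{\de-1}$ for small $s$. It
follows that
\[
\int\|\Pi_k\,(Q_sN-u_sN)(x,z)\|\,dz\to0\qquad\mbox{as }s\to0 .
\]
The same argument applies at the endpoint $y$. Hence $\Pi_kQ_r(x,y)$ is the norm
limit of $\Pi_k\,(u_sNQ_rNu_s)(x,y)$.

Up to an error that tends to zero in norm, $(u_sNQ_rNu_s)(x,y)$ is a mixture of
the measures $Q_r(z,z')$ with respect to a density on $\{0<z'-z<r_0\}$. By
(\ref{hyp}) and (\ref{root}) such a mixture is absolutely continuous with respect
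to $\mu$, so it belongs to $\MM_0$. Thus, if $\eta_k$ is associated with
$\mm=\mm_{x',y'}$ as in Lemma \ref{reservoir}, then $\eta_kQ_r(x,y)\ll\mm$.
Letting $k\to\infty$ we get $Q_r(x,y)\in\MM_0$.

Finally, $H_r(x,y)Q_s(y,y)\le Q_r(x,y)$, and $\eta_k\ov Q_s(y,y)\to\eta_k$ by
(\ref{twoends}). So $\eta_kH_r(x,y)\ll\mm$ as well.\qed

Let $a'<a$ and $b'>b$. Then
\begin{equation}\label{P1}
\PP_{1,r}=\ov Q_r(a',b');
\end{equation}
compare \cite[Section 3.3]{LZ}. Indeed, replace $V$ by $tV$ and differentiate in
$t$ the logarithms of the two Laplace transforms. By (\ref{markov}) the
derivatives are
\[
-\int V(y)\wh Q_r(y,y)\,dy\qquad\mbox{and}\qquad
-\int V(y)\frac{\wh Q_r(a',y)\wh Q_r(y,b')}{\wh Q_r(a',b')}\,dy,
\]
and these are equal by (\ref{H}).

For a dyadic interval $J=[x,x+s]$ set
\[
\tau_J=\ov H_s(x,x+s).
\]
By It\^o's theorem the excursions of $Z^s$ below its maximum form a Poisson
process indexed by the level of the maximum \cite[Chapters IV and VII]{Bertoin}.
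Conditioning on survival thins this Poisson process, so $\tau_J$ is infinitely
divisible. Let $J'$ and $J''$ be the halves of $J$. Separating the excursions
that contain a label larger than $s/2$, we get
\begin{equation}\label{halves}
\tau_J=e^{g_J}\tau_{J'}\tau_{J''},\qquad g_J=\gamma_J-\|\gamma_J\|1,
\end{equation}
where $\gamma_J$ is a positive measure.

The mass of $H_s(x,y)$ is $u_s(x,y)/u_s(0)=e^{-\Phi_s(y-x)}$ for some $\Phi_s>0$.
By Lemma \ref{green}, $u_s(cs)\ge u_s(0)/2$, and so $\Phi_s\le C/s$. Therefore
\begin{equation}\label{masses}
u_s(x,x+s)\ge cs^{\bb-1},\qquad \|\gamma_J\|=(\Phi_{s/2}-\Phi_s)s\le C .
\end{equation}

Fix an integer $m\ge2/\de$, and let $p(z)=\sum_{j=1}^{m-1}(-1)^{j-1}z^j/j$ be the
Taylor polynomial of $\log(1+z)$. Put $F_J=p(\tau_J-1)$. Then $\|F_J\|\le C$, and
$F_J\in\MM_0$ by Lemma \ref{passage}. We now show that $F_J$ can be used in place
of the logarithm of $\tau_J$.

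\begin{lemma}\label{frac}
Let $J_0$ be a dyadic interval of length $r$, and let $\Ga=\Ga_{J_0,r}$. Then
\begin{equation}\label{fracb}
\|\Ga^m(\tau_{J_0}^\al-e^{\al F_{J_0}})\|
+\|\Ga^m(e^{-\al F_{J_0}}\tau_{J_0}^\al-1)\|\le Cr^2 .
\end{equation}
\end{lemma}

\Proof Let $J=[x,y]\subset J_0$ be dyadic of length $s$. By (\ref{H}),
\[
\tau_J-1=(\ov Q_s(x,y)-1)-\tau_J(\ov Q_s(y,y)-1).
\]
So (\ref{twoends}) and (\ref{masses}) give $\|\Ga(\tau_J-1)\|\le Cs^\de$. By
(\ref{halves}),
\[
e^{g_J}-1=(\tau_J-1)-e^{g_J}(\tau_{J'}\tau_{J''}-1),
\]
and hence $\|\Ga(e^{g_J}-1)\|\le Cs^\de$.

The Taylor series of $z/(e^z-1)$ at $-\|\gamma_J\|$ has radius of convergence
$(\|\gamma_J\|^2+4\pi^2)^{1/2}$. Substituting $\gamma_J$ in this series, we see
that $g_J$ is the product of $e^{g_J}-1$ and an element of $\MM$. The norm of
this element is at most $C$, by (\ref{masses}). Thus
$\|\Ga g_J\|\le Cs^\de$ as well.

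The entire function
\[
\Xi(z_1,z_2,z_3)=p\big(e^{z_3}(1+z_1)(1+z_2)-1\big)-p(z_1)-p(z_2)-z_3
\]
has no terms of degree less than $m$. By (\ref{halves}),
\[
\Xi_J:=F_J-F_{J'}-F_{J''}-g_J=\Xi(\tau_{J'}-1,\tau_{J''}-1,g_J).
\]
In each monomial, pair $m$ of the factors with the $m$ copies of $\Ga$. This
gives $\|\Ga^m\Xi_J\|\le Cs^{m\de}\le Cs^2$.

Let $R_J=\log\wh\tau_J-\wh F_J$. Then $R_J=R_{J'}+R_{J''}-\wh\Xi_J$. By
(\ref{H}), (\ref{uVu}) and (\ref{masses}),
\[
0\le1-\wh\tau_J\le-\wh\De_s(x,y)/u_s(x,y)\le C\|V\|_\infty s^\bb .
\]
So for fixed $V$ the sum of $R_J$ over the subintervals of $J_0$ of length $s$
tends to zero with $s$. It follows that
$R_{J_0}=-\sum_{J\subset J_0}\wh\Xi_J$. Hence $R_{J_0}\wh\Ga^m$ is the Laplace
transform of a measure $\rho$ with
\[
\|\rho\|\le C\sum_{s\le r}(r/s)s^2\le Cr^2 ,
\]
where the sum is over dyadic $s$. Comparing Laplace transforms,
\[
\Ga^m(\tau_{J_0}^\al-e^{\al F_{J_0}})
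=\int_0^\al\rho\,\tau_{J_0}^{\al'}\,e^{(\al-\al')F_{J_0}}\,d\al' .
\]
This bounds the first term in (\ref{fracb}). Multiplication by
$e^{-\al F_{J_0}}$ gives the bound for the second.\qed

\noindent{\bf Proof of Theorem \ref{absorb} in the one-sided case }\ Take
integers $a'<a$ and $b'>b$, and divide $[a',b']$ into dyadic intervals $J$ of
length $r$. By (\ref{P1}) and (\ref{H}),
$\PP_{1,r}=\ov Q_r(b',b')\prod_J\tau_J$. A loop at $b'$ that meets $I$ must visit
$b$, so that
\[
\|\ov Q_r(b',b')-1\|\le2u_r(b',b)u_r(b,b')/u_r^2(0)\to0\qquad\mbox{as }r\to0 .
\]
Thus $G_r=\log\ov Q_r(b',b')$ is defined in $\MM$ for small $r$, we have
$\|G_r\|\to0$, and
\begin{equation}\label{prod}
\PP_{\al,r}=e^{\al G_r}\prod_J\tau_J^\al .
\end{equation}

A cell of length $h\le h(r)$ is within distance $h$ of at most
$C(1+h/r)\le Ch^{-3\ep/2}$ of the intervals $J$. For small $h$ we have
$Cmh^{-3\ep/2}M_h\le K_h$. Therefore $\prod_J\Ga_{J,r}^m$ divides $\Pi_k$ when
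$r$ is small.

If each factor in a product of $C/r$ probability measures is changed by at most
$Cr^2$ in norm, the product changes by at most $(1+Cr^2)^{C/r}-1$, which tends to
zero. Let $F=\sum_JF_J$. Lemma \ref{frac} now shows that
\[
\Big\|\Pi_k\Big(\prod_J\tau_J^\al-e^{\al F}\Big)\Big\|
+\Big\|\Pi_k\Big(e^{-\al F}\prod_J\tau_J^\al-1\Big)\Big\|\to0 .
\]
By (\ref{prod}) and $\|e^{\al G_r}-1\|\to0$, this gives (\ref{goal}) with
$A_r=e^{\al F}$ and $A'_r=e^{-\al F}$. Both belong to $\MM_0$, so Lemma
\ref{criterion} applies.\qed

\section{Equivalence of the laws}\label{sec6}

It remains to show that the null sets of a positive local time do not depend on
the endpoints of the path. This is true in both cases and for every $1<\bb<2$.

\begin{lemma}\label{allm}
The measures $\mm_{x,y}$, $x,y\in R$, are all equivalent.
\end{lemma}

\Proof We show that, for each measure $\mm$ of this family and all $y\ne z$,
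\begin{equation}\label{adm}
\mm\ll\mm\,Q(y,z).
\end{equation}
This suffices, since (\ref{adm}) and (\ref{markov}) give
$\mm_{x,y}\ll\mm_{x,z}$ and $\mm_{z,x}\ll\mm_{y,x}$. Note that if (\ref{adm})
holds for $(y,z)$ and for $(z,z')$, then it holds for $(y,z')$.

Suppose that $-r_0<z-y<0$ or, in the two-sided case, that $0<|z-y|<r_0$. Let
$\vf$ and $\vf'$ be the indicators of small neighborhoods of $y$ and $z$.
Consider the paths that jump once from the first neighborhood to the second and
have no other label larger than $s$. For small $s$ they show that
\[
Q(y,z)\ge c\,(Q_s\vf)(y)\,(\vf'Q_s)(z).
\]
Both $\la_s(u_s\vf)(y)$ and $\la_s(\vf'u_s)(z)$ tend to $1$ as $s\to0$. Let
$\eta_k$ be associated with $\mm$ as in Lemma \ref{reservoir}. By (\ref{oneend}),
\[
\la_s^2\,(Q_s\vf)(y)\,(\vf'Q_s)(z)\,\eta_k\to\eta_k
\]
in norm. So $\eta_k\ll\mm\,Q(y,z)$, and (\ref{adm}) follows. By transitivity this
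settles the two-sided case, and also the one-sided case when $z<y$.

In the one-sided case with $y<z$, choose $a'<a\wedge y$ and $b'>b\vee z$. By
Theorem \ref{absorb}, (\ref{P1}) and (\ref{chain}),
\[
\mm\ll\mm\,\PP_1\sim\mm\,\CC_{1,r}\,Q_r(a',y)\,Q_r(y,z)\,Q_r(z,b').
\]
By Lemmas \ref{merge} and \ref{passage}, the right-hand side is absolutely
continuous with respect to $\mm\,Q(y,z)$.\qed

\noindent{\bf Proof of Theorem \ref{main} (i) }\ For $\al>0$, Lemma \ref{merge}
and Theorem \ref{absorb} give
\[
\PP_\al|_{C_+(I)}\sim\mm_{a,a}\PP_\al\sim\mm_{a,a}\ne0 .
\]
For $\al=0$, Lemma \ref{allm} gives
\begin{equation}\label{P0}
\PP_0|_{C_+(I)}=q\int\mm_{x_0,y}\,dy\sim\mm_{a,a}\sim\mu|_{C_+(I)} .
\end{equation}
This completes the proof. Note that (\ref{P0}) holds for every $1<\bb<2$.\qed

\section{Singularity}\label{sec7}

In this section we are in the two-sided case. The next estimate is the one that
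fails for one-sided processes.

\begin{lemma}\label{wlower}
For all small $|x|$ we have $c|x|^{\bb-1}\le w(x)\le C|x|^{\bb-1}$.
\end{lemma}

\Proof The upper bound is the H\"older continuity of $u$. For the lower bound,
recall that $w(x-y)/u(0)$ is the probability that the process started at $y$ is
killed before it hits $x$. Let $h=|x|$, and mark jumps with density
$ch^{-1-\bb}1_{\{h\le|z|\le10h\}}$. With probability at least $1/2$, the process
started at $0$ survives in $[-h/2,h/2]$ without a marked jump for a time
$ch^\bb$. So, on the event that it has not yet hit $x$, its position after the
first marked jump has density at least $c/h$ on $\{y:3h\le|y-x|\le4h\}$. By the
strong Markov property and (\ref{wsum}),
\[
w(x)\ge\frac ch\int_{3h}^{4h}(w(t)+w(-t))\,dt\ge ch^{\bb-1}.
\]
\qed

\begin{lemma}\label{cov}
Let $\bb\le3/2$ and $\al>0$. Then $ES_n(X_\al)=\al$, and
\begin{equation}\label{covb}
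|{\rm Cov}(S_n(X_\al),S_{n'}(X_\al))|+|\mu(S_n(\ell)S_{n'}(\ell))|
\le C2^{-|n-n'|/8}.
\end{equation}
\end{lemma}

\Proof The moments of $X_\al$ are
\begin{equation}\label{mom}
E\prod_iX_\al(x_i)=\sum_\pi\al^{c(\pi)}\prod_iu(x_i,x_{\pi(i)}),
\end{equation}
where $c(\pi)$ is the number of cycles of the permutation $\pi$. The coefficient
of $\al$ in (\ref{mom}) is $\mu(\prod_i\ell^{x_i})$; see
\cite[Lemma 2.1 and Theorem 3.1]{FR}. In particular $EX_\al(x)=\al u(0)$, and
\[
E(X_\al(x+h)-X_\al(x))^2=2\al\big(u(0)(w(h)+w(-h))-w(h)w(-h)\big).
\]
This gives $ES_n(X_\al)=\al$. It also follows that the covariance in
(\ref{covb}) is a polynomial in $\al$ of degree at most four, whose linear
coefficient is $\mu(S_nS_{n'})$. By interpolation it is enough to bound the
covariance for $\al=1,\ldots,5$.

For integer $\al$, (\ref{mom}) is Wick's formula for
$\phi(x)\cdot\ov\phi(x)$. Here $\phi$ and $\ov\phi$ are formal vectors with $\al$
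components, and the only nonzero pairings are
$\langle\phi_i(x)\ov\phi_i(y)\rangle=u(x,y)$. The rules for Wick products are
algebraic, and do not require the pairing to be positive definite. Set
$A=(\phi(x+h)+\phi(x))/2$ and $B=\phi(x+h)-\phi(x)$, and define $\ov A$ and
$\ov B$ in the same way. The numerator in (\ref{Sn}) becomes
\begin{equation}\label{num}
(w(h)+w(-h))\big(2A\cdot\ov A+\tfrac12B\cdot\ov B\big)
-\big(A\cdot\ov B+B\cdot\ov A\big)^2 .
\end{equation}
Expand this in Wick products. Since
$\langle B_i\ov B_i\rangle=w(h)+w(-h)$, the terms in $A\cdot\ov A$ cancel. Let
$v=h^{\bb-1}$, and ignore bars and components. Apart from a constant, what
remains are Wick products of the types $AABB$ and $BB$ with bounded coefficients,
and of the type $AB$ with coefficients $O(v)$.

Use primes for the same objects at a point $x'$ and a scale $h'\le h$, and set
$\kappa=(h'/h)^{1/8}$. Pointwise,
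\begin{equation}\label{pt}
|\langle AA'\rangle|\le C,\qquad|\langle BA'\rangle|\le Cv,\qquad
|\langle AB'\rangle|\le Cv' .
\end{equation}
Regard the pairings as functions of $x'-x$. By Plancherel's theorem and
(\ref{psi}),
\[
\|\langle BB'\rangle\|_2^2
\le C\int(1\wedge h|\xi|)^2\,|h'\xi|^{\bb-1/4}\,|\xi|^{-2\bb}\,d\xi
=C(hh')^{\bb-1/2}\kappa^2\le C(vv'\kappa)^2 .
\]
The last inequality is where we use $\bb\le3/2$. Similarly,
\[
\|\langle BA'\rangle\|_2^2\le C\int|h\xi|^{2\bb-3/2}(1+|\xi|)^{-2\bb}\,d\xi
\le Cv^2h^{1/2},
\]
and $\|\langle AB'\rangle\|_2^2\le Cv'^2h'^{1/2}$. Hence the integrals over
$I'\times I'$ of $|\langle BB'\rangle|$ and of
$|\langle BA'\rangle\langle AB'\rangle|$ are both at most $Cvv'\kappa$.

The covariance of (\ref{num}) and its primed version is a sum over the complete
pairings of unprimed with primed variables. A term with two factors
$\langle BB'\rangle$ has integral $O((vv'\kappa)^2)$. Every other term contains
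either $\langle BB'\rangle$ or $\langle BA'\rangle\langle AB'\rangle$, and by
(\ref{pt}) the rest of the term, including its coefficient, is $O(vv')$. So the
integral of the covariance over $I'\times I'$ is $O((vv')^2\kappa)$. By Lemma
\ref{wlower}, the product of the two denominators in (\ref{Sn}) is at least
$c(vv')^2$.\qed

\noindent{\bf Proofs of Theorems \ref{index} and \ref{main} (ii) }\ By Lemma
\ref{cov}, the average in (\ref{est}) has mean $\al$ and variance $O(k^{-2})$.
This is summable, so (\ref{est}) holds for $\al>0$. In the same way the averages
of $S_n(\ell)$ tend to zero $\mu$ almost everywhere. With (\ref{P0}) this gives
the statement for $\al=0$.

Apply this to all the subintervals of $I$ with rational endpoints. For $\al>0$,
almost surely the limit in (\ref{est}) equals $\al$ on each of them. The function
$X_0$ either vanishes on $I$ or is strictly positive on one of these
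subintervals. In both situations, almost surely one of the limits equals $0$. So
the measures $\PP_\al$, $\al\ge0$, are carried by disjoint Borel sets.\qed

\section{Appendix}\label{sec8}

We use the usual first and second moment arguments to locate the zeros of
$X_\al$. They apply in both the one-sided and the two-sided case.

\begin{lemma}\label{zeros}
If $\al>1/(\bb-1)$, then $\PP_\al(C_+(I))=1$. If $0<\al<1/(\bb-1)$, then
$\PP_\al(C_+(I))<1$.
\end{lemma}

\Proof In the first case choose $1/\al<\gamma<\bb-1$. By (\ref{subg}),
$X_\al^{1/2}$ is H\"older continuous of some order larger than $\gamma/2$. If
$X_\al$ has a zero in $I$, then for all large $n$ it is at most $n^{-\gamma}$ at
one of $n$ equally spaced points of $I$. Since $X_\al(x)$ has a gamma law with
shape $\al$, the last event has probability at most $Cn^{1-\al\gamma}$, which
tends to zero.

In the second case let $U_r$ be the set of points of $I$ at which all the loops
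of the soup that come from $\mu-\mu_r$ have zero local time. These compact sets
decrease to the zero set of $X_\al$ as $r\to0$. Take the ratio of (\ref{def}) for
the kernels $u$ and $u_r$, and let the $s_i$ tend to infinity. This gives
$P(x\in U_r)=(u_r(0)/u(0))^\al$ and, by (\ref{wsum}),
\[
P(x,y\in U_r)
=\Big(\frac{u_r^2(0)-u_r(x,y)u_r(y,x)}{u^2(0)-u(x,y)u(y,x)}\Big)^\al
\le\frac{Cu_r^{2\al}(0)}{|x-y|^{\al(\bb-1)}} .
\]
So the Lebesgue measure of $U_r$ satisfies $E|U_r|^2\le C(E|U_r|)^2$, and
$P(U_r\ne\emptyset)\ge1/C$ for all $r$. By compactness, $X_\al$ has a zero with
probability at least $1/C$.\qed

\noindent{\bf Proof of Corollary \ref{FH} }\ In the two-sided case, Lemma
\ref{wlower} shows that (\ref{crit}) holds if and only if $\bb>3/2$. In the
one-sided case, for $h>0$ we have $u(h)/u(0)\ge e^{-\Phi_{r_1}h}$. Hence
$w(h)w(-h)\le Ch^\bb$, and (\ref{crit}) holds. Now apply Theorem \ref{main} and
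Lemma \ref{zeros}.\qed

\begin{thebibliography}{99}

\bibitem{Bertoin} J. Bertoin, {\it L\'evy Processes}, Cambridge University Press,
1996.

\bibitem{CR} J. Contreras and V. Rivero, Ray--Knight theorems for spectrally
negative L\'evy processes, arXiv:2306.12407.

\bibitem{EK} N. Eisenbaum and H. Kaspi, On permanental processes, {\it Stochastic
Process. Appl.} {\bf 119} (2009), 1401--1415.

\bibitem{FMR} P. J. Fitzsimmons, M. B. Marcus and J. Rosen, Exact moduli of
continuity for the local times of rebirthed Markov processes, {\it Electron. J.
Probab.} {\bf 30} (2025), 1--42.

\bibitem{FR} P. J. Fitzsimmons and J. Rosen, Markovian loop soups: permanental
processes and isomorphism theorems, {\it Electron. J. Probab.} {\bf 19} (2014);
arXiv:1211.5163.

\bibitem{LeJan} Y. Le Jan, {\it Markov Paths, Loops and Fields}, Lecture Notes in
Mathematics 2026, Springer, 2011.

\bibitem{LZ} B. Li and X. Zhou, Local times for spectrally negative L\'evy
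processes, arXiv:1705.01289.

\bibitem{Lupu} T. Lupu, Poisson ensembles of loops of one-dimensional diffusions,
{\it M\'em. Soc. Math. Fr.} {\bf 158} (2018).

\bibitem{book} M. B. Marcus and J. Rosen, {\it Markov Processes, Gaussian
Processes, and Local Times}, Cambridge University Press, 2006.

\bibitem{MR} M. B. Marcus and J. Rosen, Sample path properties of permanental
processes, {\it Electron. J. Probab.} {\bf 23} (2018).

\bibitem{MRlil} M. B. Marcus and J. Rosen, Law of the iterated logarithm for
$k/2$-permanental processes and the local times of related Markov processes,
{\it Mem. Amer. Math. Soc.} {\bf 316}, no. 1605; arXiv:2302.10262.

\bibitem{Nourdin} I. Nourdin, Asymptotic behavior of weighted quadratic and cubic
variations of fractional Brownian motion, {\it Ann. Probab.} {\bf 36} (2008),
2159--2175.

\bibitem{Num} E. Nummelin, A splitting technique for Harris recurrent Markov
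chains, {\it Z. Wahrsch. Verw. Gebiete} {\bf 43} (1978), 309--318.

\bibitem{Pol} J. Polchinski, Renormalization and effective Lagrangians,
{\it Nuclear Phys. B} {\bf 231} (1984), 269--295.

\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian
Motion}, third edition, Springer, 1999.

\bibitem{Xu} W. Xu, Stochastic Volterra equations for the local times of
spectrally positive stable processes, arXiv:2105.02349.

\end{thebibliography}
\end{document}
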